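\documentclass{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}[1]{\mathrm{d}#1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sch}{\mathscr{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The causal graph of a generic stationary diffusion]{One stationary density determines the graph, drift and noise of a generic diffusion}
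\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the causal graph of a diffusion process be read off from its stationary density? Known nonparametric uniqueness results for non-reversible drifts assume that the graph is given, that it has no 2-cycles, and that the diffusivity is given. We remove all three assumptions for generic mechanisms. Take any connected directed graph in which no node has all nodes as parents. For generic smooth drifts structured by this graph, the stationary density determines the graph, the drift and the state-dependent diffusivity up to the unit of time. Uniqueness holds among all diffusions whose coefficients are sums of functions that each omit a variable. The exceptional drifts lie on countably many hypersurfaces, so they are meagre and null under nondegenerate Gaussian priors. Connectedness is necessary, and the restriction on the alternatives cannot be lifted for even one drift component. For constant diffusivity, a linear system on one finite grid yields a consistent estimator of the graph. The proof perturbs the drift by high-frequency waves along a spanning tree and shows that their joint response has a pole which no product of partial responses can cancel.
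\end{abstract}

\maketitle

\section{Introduction}
When each individual can be measured only once, as in single-cell experiments, data on a dynamical system often consist of a sample from its equilibrium. A common model is the stationary law of a diffusion
\begin{equation}\label{eq:sde}
\dd x(t)=b(x(t))\,\dd t+\Sigma(x(t))\,\dd W(t)
\end{equation}
in $\R^d$, and there are several methods for fitting such a model \cite{VH20,BGMY23,LKS24}. The main object of interest is usually the causal graph $\G$, which has an edge $j\to i$ when $b_i$ depends on $x_j$.

With the diffusivity $a:=\tfrac12\Sigma\Sigma^T$, a stationary density $\rho$ satisfies the Fokker--Planck equation
\begin{equation}\label{eq:FP}
\sum_{i,j\le d}\partial_i\partial_j(a_{ij}\rho)=\dive(b\rho).
\end{equation}
Without structural assumptions, this equation does not determine $b$ for $d\ge2$, even if $a$ is given \cite{LL25}. Nor does it determine the graph, since a complete acyclic graph generates every sufficiently smooth density \cite{SD26a}. The question is therefore whether some sparsity, of unknown pattern, suffices.

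So far, nonparametric answers have required the pattern to be known. Given $\G$ and $a$, Schwank and Drton proved that $\rho$ determines $b$ if $\G$ is acyclic \cite{SD26a}, or if $\G$ has no $2$-cycles and $\rho$ satisfies a convexity condition \cite{SD26b}. In the latter paper they ask whether knowledge of the graph can be relaxed, and they single out genericity for nonlinear drifts as a difficulty. For linear drifts, there are results on unknown acyclic graphs \cite{ABHM25} and on known graphs with $2$-cycles \cite{DHA23,GVS26}.

We prove that for generic mechanisms no knowledge of the graph or of the noise is needed. The graph may have arbitrary feedback, and $\rho$ may have any number of modes. Here is a concrete instance of the result.

\begin{theorem}\label{thm:intro}
Let $\G$ be a connected directed graph on $d\geq 3$ nodes with all self-loops, in which no parent set $\mathrm{pa}(i)$ contains all $d$ nodes. Let $\rho$ be the stationary density of \eqref{eq:sde} with $\Sigma=I$ and
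\[
b_i(x)=-x_i+\beta_i(x_{\mathrm{pa}(i)}),
\]
where the $\beta_i$ are independent centered Gaussian processes with squared exponential covariance. Then the following holds almost surely.

Suppose a diffusion with $C^2$ drift $\tilde b$ and $C^2$ diffusivity $\tilde a\not\equiv0$ has stationary density $\rho$, and each of the functions $\tilde b_i$, $\tilde a_{ij}$ omits at least one of the $d$ variables. Then $(\tilde a,\tilde b)=\kappa\,(a,b)$ for a constant $\kappa>0$. In particular, the graph of $\tilde b$ is $\G$.
\end{theorem}

The constant $\kappa$ is the unit of time, which equilibrium data cannot reveal. Our main result, Theorem \ref{thm:global}, is more general in three respects. The true diffusivity may depend on the state. Every connected graph, including the complete one, is covered when the mechanisms are additive. Finally, the exceptional drifts lie on countably many hypersurfaces, a statement that does not refer to a prior. Theorem \ref{thm:grid} shows that one fixed finite grid is enough to recover the graph when the diffusivity is constant.

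The proof has an algebraic and an analytic part. On a grid with $N$ values per axis, \eqref{eq:FP} gives $N^d$ linear equations, whereas sparse coefficients take only $O(N^{d-1})$ free values. A second model with the same density therefore forces a minor of this system to vanish. The difficulty is to show that the minor does not vanish for structural reasons. Indeed, $\rho$ is far from arbitrary: it may be parametrized by finitely many functions of one variable. We differentiate the minor $2d-2$ times with respect to the drift, in oscillatory directions placed along a spanning tree of $\G$. As a function of the frequencies, the derivative has a pole on the complex characteristic cone of the generator, so it is not zero.

The result says that generic nonlinear stationary diffusions support causal discovery from purely observational data. The stationary laws under interventions that clamp some coordinates are then determined as well, because they do not depend on $\kappa$. In contrast to \cite{SD26b}, our conclusions concern generic models and not every model in a class. Proposition \ref{prop:sharp} shows that this is unavoidable.

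Section \ref{sec:backgr} studies how $\rho$ responds to changes of the drift. Section \ref{sec:theory} contains the main results, Section \ref{sec:illus} gives two examples, and Section \ref{sec:outlook} discusses open problems and the origin of the ideas used.

\subsection*{Notation}
Throughout, $d\ge2$. We write $e_i$ for the coordinate vectors, $\partial^\alpha$ for partial derivatives, $\ii$ for the imaginary unit, and $\gamma(x):=(1+|x|^2)^{1/2}$. The Schwartz space $\Sch$ carries the norms $\|u\|_m:=\max_{|\alpha|\le m}\sup\gamma^m|\partial^\alpha u|$, and $\Sch_0$ is its subspace of functions with integral zero. A map $f$ between Fr\'echet spaces is \emph{smooth} if all iterated directional derivatives $D^nf(\beta)[h_1,\dots,h_n]$ exist and are jointly continuous. These are then symmetric, multilinear, and obey the chain rule \cite{Ham82}. A directed graph is \emph{connected} if it is connected after forgetting directions. A field $b$ is \emph{$\G$-structured} if $\partial_jb_i=0$ unless $j\to i$ is an edge of $\G$.

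\section{Background: The response of the stationary density}\label{sec:backgr}
This section derives the response equation \eqref{eq:response} and solves it for highly oscillatory perturbations.

Fix a smooth symmetric matrix field $a$ that is bounded together with all its derivatives. Fix also a smooth reference drift $b^0$, each derivative of which grows at most polynomially. We assume that for some $\varepsilon,C>0$,
\begin{equation}\label{eq:ass}
a(x)\succeq\varepsilon I,\qquad\langle b^0(x),x\rangle\le C-\varepsilon|x|^2 .
\end{equation}
Let $\Y$ be the separable Fr\'echet space of smooth vector fields $\beta$ with $\partial^\alpha\beta(x)=o(|x|)$ for all $\alpha$, with seminorms $\sup|\partial^\alpha\beta|/\gamma$. For $\beta\in\Y$ we set $b:=b^0+\beta$ and
\[
L_\beta u:=\sum_{i,j}a_{ij}\partial_i\partial_ju+\langle b,\nabla u\rangle,\qquad
L_\beta^*u:=\sum_{i,j}\partial_i\partial_j(a_{ij}u)-\dive(bu).
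\]
For each $k\ge1$, assumption \eqref{eq:ass} gives constants $c_k,C_k>0$, uniform over compact sets of $\beta$, such that
\begin{equation}\label{eq:lyap}
L_\beta\gamma^k\le C_k-c_k\gamma^k .
\end{equation}

\begin{lemma}\label{lem:smooth}
For each $\beta\in\Y$, the diffusion with generator $L_\beta$ has a unique stationary law. Its density $\rho_\beta$ is positive, and $\beta\mapsto\rho_\beta$ is a smooth map $\Y\to\Sch$. Moreover, for each $\beta$ and $m$ there are $k$ and $C$ such that
\begin{equation}\label{eq:apriori}
\|u\|_m\le C\Big(\|L_\beta^*u\|_k+\Big|\int u\,\Big|\Big)\qquad\forall u\in\Sch.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u$ is a signed measure with all moments and that $L_\beta^*u\in\Sch$. By elliptic regularity, $u$ is a smooth function. Apply the interior estimates \cite{GT01} on the ball of radius $\gamma(x)^{-M}$ about $x$, rescaled to the unit ball. For large $M$, the rescaled coefficients are bounded in $C^{m+1}$ independently of $x$. Hence for each $m$ there is $k$ with
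\begin{equation}\label{eq:local}
\|u\|_m\le C\Big(\|L_\beta^*u\|_k+\int|u|\gamma^k\Big),
\end{equation}
uniformly over compact sets of $\beta$. In particular, $u\in\Sch$.

The transition densities are continuous and positive, so \eqref{eq:lyap} implies exponential ergodicity \cite[Theorem 6.1]{MT93}. That is, there is a unique stationary law $\rho_\beta$, it has all moments, and the semigroup satisfies $|P_t\psi-\int\psi\,\dd\rho_\beta|\le Ce^{-ct}\gamma^k$ whenever $|\psi|\le\gamma^k$. By \eqref{eq:local} and Harnack's inequality, $\rho_\beta$ is a positive Schwartz function. For $f\in\Sch_0$, the integral $R_\beta f:=-\int_0^\infty P_t^*f\,\dd t$ converges with all moments and solves $L_\beta^*R_\beta f=f$. Thus $R_\beta f\in\Sch_0$.

For real $u\in\Sch$, applying $L_\beta^*$ to $(u^2+\delta)^{1/2}$ and letting $\delta\to0$ gives Kato's inequality $L_\beta^*|u|\ge\sgn(u)L_\beta^*u$. If $L_\beta^*u=0$, then $L_\beta^*|u|$ is a nonnegative measure of total mass zero. So $|u|$ is a solution too, and it is either positive everywhere or zero. Hence $L_\beta^*$ is injective on $\Sch_0$. For general $u$, testing Kato's inequality against $\gamma^k$ and using \eqref{eq:lyap} and \eqref{eq:local} yields, with a larger $k$,
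\begin{equation}\label{eq:L1}
\|u\|_m\le C\big(\|L_\beta^*u\|_k+\|u\|_{L^1}\big),
\end{equation}
again uniformly over compact sets of $\beta$.

Now let $\beta_n\to\beta$, and let $u_n\in\Sch$ satisfy $L_{\beta_n}^*u_n\to0$ in $\Sch$ and $\int u_n\to0$. We claim that $u_n\to0$ in $\Sch$. By \eqref{eq:L1}, it suffices to show $\|u_n\|_{L^1}\to0$. If this fails, a subsequence of $u_n/\|u_n\|_{L^1}$ is bounded in $\Sch$. It then has a limit point, which is a nonzero element of $\Sch_0$ in the kernel of $L_\beta^*$. This is a contradiction.

The claim implies \eqref{eq:apriori} and the joint continuity of $(\beta,f)\mapsto R_\beta f$. Finally,
\[
\rho_{\beta+h}-\rho_\beta=R_{\beta+h}\dive(h\rho_\beta),\qquad
R_{\beta+h}f-R_\beta f=R_{\beta+h}\dive(hR_\beta f).
\]
By induction, every iterated directional derivative of $\rho_\beta$ exists and is a finite sum of compositions of the maps $R_\beta$ and $\dive(h_k\,\cdot)$, applied to $\rho_\beta$. It is therefore jointly continuous.
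\end{proof}

Fix $\beta$, and let $(h_w)_{w\in\Omega}$ be a finite family of directions. We allow complex directions by extending derivatives complex-multilinearly. For $S\subseteq\Omega$, write $\rho_S:=D^{|S|}\rho_\beta[(h_w)_{w\in S}]$, so that $\rho_\emptyset=\rho_\beta$. Differentiating $L_\beta^*\rho_\beta=0$ and $\int\rho_\beta=1$ gives the \emph{response equation}
\begin{equation}\label{eq:response}
L_\beta^*\rho_S=\sum_{w\in S}\dive(h_w\,\rho_{S\setminus w}),\qquad\int\rho_S=0\qquad(S\ne\emptyset).
\end{equation}

Our directions are waves in a single variable. Give each $w\in\Omega$ a source node $s(w)$, a target node $t(w)$ and a frequency $\xi_w>0$. Fix $p\in\R^d$ and a cutoff $\chi\in C_c^\infty(\R)$ that equals $1$ near $0$. For $\lambda\geq1$, set
\begin{equation}\label{eq:waves}
\chi_w(x):=\chi(x_{s(w)}-p_{s(w)}),\qquad
h_w(x):=\lambda\,\chi_w(x)\,e^{\ii\lambda\xi_w(x_{s(w)}-p_{s(w)})}\,e_{t(w)} .
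\end{equation}
The waves in $S$ have the total frequency and phase factor
\[
\zeta_S:=\sum_{w\in S}\xi_we_{s(w)},\qquad E_S(x):=e^{\ii\lambda\langle\zeta_S,x-p\rangle}.
\]
Write $Q_x(\zeta):=\sum a_{ij}(x)\zeta_i\zeta_j$ and $q_S:=Q_p(\zeta_S)$. Define rational functions of $\xi$ by $r_\emptyset:=1$ and
\begin{equation}\label{eq:rec}
r_S:=\frac{\nu_S}{q_S},\qquad\nu_S:=\sum_{w\in S}(\zeta_S)_{t(w)}\,r_{S\setminus w}.
\end{equation}

\begin{lemma}\label{lem:wkb}
For each $\xi\in(0,\infty)^\Omega$ there are $A_{S,k}\in\Sch$, independent of $\lambda$, such that for all $m$ and $M$ and all sufficiently large $n$,
\[
\Big\|\rho_S-E_S\sum_{k<n}\lambda^{-k}A_{S,k}\Big\|_m=O(\lambda^{-M})\qquad(\lambda\to\infty).
\]
The amplitudes have the following properties.
\begin{enumerate}
\item $A_{S,k}$ vanishes outside $\bigcap_{w\in S}\supp\chi_w$.
\item For fixed $x$, each $\partial^\alpha A_{S,k}(x)$ is a complex polynomial in $\xi$ divided by a power of $\prod_{\emptyset\ne T\subseteq S}Q_x(\zeta_T)$.
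\item $A_{S,0}(p)=(-\ii)^{|S|}\rho_\beta(p)\,r_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_\zeta A:=2\sum_{i,j}\zeta_i\partial_j(a_{ij}A)-\langle b,\zeta\rangle A$. Then
\begin{align*}
L_\beta^*(E_SA)&=E_S\big(-\lambda^2Q_x(\zeta_S)A+\ii\lambda H_{\zeta_S}A+L_\beta^*A\big),\\
\dive(h_wE_{S\setminus w}A)&=E_S\big(\ii\lambda^2(\zeta_S)_{t(w)}\chi_wA+\lambda\,\partial_{t(w)}(\chi_wA)\big).
\end{align*}
Let $A_{\emptyset,0}:=\rho_\beta$, and let $A_{\emptyset,k}$ with $k>0$ and all amplitudes with $k<0$ be zero. For $S\neq\emptyset$, define $A_{S,k}$ by matching powers of $\lambda$ in \eqref{eq:response}:
\begin{multline*}
Q_x(\zeta_S)A_{S,k}=\ii H_{\zeta_S}A_{S,k-1}+L_\beta^*A_{S,k-2}\\
-\sum_{w\in S}\Big(\ii(\zeta_S)_{t(w)}\chi_wA_{S\setminus w,k}+\partial_{t(w)}(\chi_wA_{S\setminus w,k-1})\Big).
\end{multline*}
Since $Q_x(\zeta_S)\ge\varepsilon|\zeta_S|^2>0$, this defines Schwartz functions. Properties (1)--(3) follow by induction.

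Let $u_S$ be the error after truncation at $n$, so that $u_\emptyset=0$. For $S\neq\emptyset$ and any $k$, the construction gives
\[
\Big\|L_\beta^*u_S-\sum_{w\in S}\dive(h_wu_{S\setminus w})\Big\|_k=O(\lambda^{k+2-n}).
\]
Furthermore, $\|\dive(h_wu)\|_k\le C\lambda^{k+2}\|u\|_{k+1}$. Also, $\int u_S$ decays faster than any power of $\lambda$, because $\int\rho_S=0$ and Fourier transforms of Schwartz functions decay rapidly. The error bound now follows from \eqref{eq:apriori} by induction on $|S|$.
\end{proof}

\section{Theoretical results}\label{sec:theory}
We first specify the alternatives that the true model is compared with. An open box is a product $U$ of $d$ open intervals, possibly unbounded.

\begin{definition}
A function $f$ on an open box $U$ has \emph{no full interaction}, written $f\in\N(U)$, if $f=f_1+\dots+f_d$ where $f_j$ does not depend on $x_j$. A \emph{candidate on $U$} is a pair $(\tilde a,\tilde b)$ of a symmetric $C^2$ matrix field and a $C^1$ vector field, all of whose entries lie in $\N(U)$.
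\end{definition}

The candidates form one linear space. It contains the drifts of all graphs in which no node has every node as a parent, and also all additive drifts $\tilde b_i=\sum_jf_{ij}(x_j)$. The space $\N(U)$ is closed under differentiation. To see this, let $\pi_j$ freeze $x_j$ at a fixed value. Then $f\in\N(U)$ satisfies $\prod_j(I-\pi_j)f=0$, and expanding the product gives a decomposition whose terms are as smooth as $f$.

Next we describe the family of true models. From now on, $\G$ is a connected directed graph on $d$ nodes with all self-loops. The \emph{parameter space} $\X$ is any separable Fr\'echet space, continuously embedded in $\Y$, such that
\begin{equation}\label{eq:rich}
g(x_j)\,e_i\ \text{ lies in the $\Y$-closure of $\X$ for all edges $j\to i$ and all }g\in C_c^\infty(\R).
\end{equation}
Examples are the $\G$-structured fields in $\Y$, and the additive ones among them. The diffusivity $a$ and the reference drift $b^0$ are arbitrary as in Section \ref{sec:backgr} and are not perturbed.

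\begin{definition}
A subset of $\X$ is \emph{thin} if it is contained in countably many hypersurfaces $\{g=0,\ Dg\ne0\}$ with $g\colon\X\to\R$ smooth. A property holds for \emph{generic} $\beta$ if it fails only on a thin set.
\end{definition}

Each such hypersurface lies in the boundary of the closed set $\{g=0\}$, so thin sets are meagre. They are also null for every Gaussian measure with full support in $\X$. Indeed, the Cameron--Martin space of such a measure is dense \cite[Theorem 3.6.1]{Bog98}. The hypersurface is thus covered by countably many sets $\{g=0,\ Dg[h]\ne0\}$ with $h$ in that space. Each of these meets every line parallel to $h$ in a countable set. It is therefore null, since the measure is the law of $Zh+Y$ with $Z$ a nondegenerate normal variable independent of $Y$.

\subsection{Resonance along a spanning tree}
Choose a spanning tree of $\G$. For each of its edges $k\to l$, put two waves $w,w'$ into $\Omega$, with
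\[
(s(w),t(w))=(k,l),\qquad(s(w'),t(w'))=(l,l).
\]
Then $|\Omega|=2d-2$, every node is the source of a wave, and every wave belongs to an edge of $\G$.

We ask whether the denominator $q_\Omega$ in \eqref{eq:rec} cancels. A small computation shows how the graph enters. Take $a=I$ and two edges with wave pairs $S_1,S_2$, and suppose the edges are either disjoint or share only their tail. In both cases \eqref{eq:rec} gives
\[
r_{S_1\cup S_2}=\frac{q_{S_1}+q_{S_2}}{q_{S_1}\,q_{S_2}\,q_{S_1\cup S_2}} .
\]
For disjoint edges, $q_{S_1\cup S_2}=q_{S_1}+q_{S_2}$ and the pole cancels. For a common tail, a cross term prevents this. The next lemma shows that the pole survives for every tree, every orientation and every positive definite $a(p)$.

\begin{lemma}\label{lem:pole}
We have $r_\Omega=\Theta/\prod_{\emptyset\ne T\subseteq\Omega}q_T$ for a real polynomial $\Theta$ that is not divisible by $q_\Omega$.
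\end{lemma}

\begin{proof}
Unrolling \eqref{eq:rec} expresses $r_S$ as a sum over the orderings $w_1,\dots,w_{|S|}$ of $S$:
\begin{equation}\label{eq:orderings}
r_S=\sum\ \prod_{m\le|S|}\frac{(\zeta_{T_m})_{t(w_m)}}{q_{T_m}},\qquad T_m:=\{w_1,\dots,w_m\}.
\end{equation}
Hence $\Theta=\nu_\Omega\prod_{\emptyset\ne T\subsetneq\Omega}q_T$ is a real polynomial. Call $\xi\in\C^S$ a \emph{witness for $S$} if, at $\xi$,
\[
q_S=0,\qquad q_T\ne0\ \text{ for all }\emptyset\ne T\subsetneq S,\qquad\nu_S\ne0 .
\]
It suffices to find a witness for $\Omega$. We add the tree edges one at a time, such that each new edge has exactly one endpoint among the nodes already covered. We abbreviate $a_{ij}:=a_{ij}(p)$ and $Q:=Q_p$, and write $Q(\cdot,\cdot)$ for the associated complex bilinear form.

For the first edge $k\to l$ and $S=\{w,w'\}$, we have $r_{\{w\}}=0$ and $r_{\{w'\}}=1/(a_{ll}\xi_{w'})$. Thus $\nu_S=1/a_{ll}$, and every nontrivial complex zero of $q_S$ is a witness.

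Now suppose $S$ has a witness, and let $S':=S\cup\{w,w'\}$ add the edge $k\to l$. Let $F\subseteq\C^d$ be spanned by the $e_j$ of the nodes covered by $S$, and let $\Pi$ be spanned by $e_k,e_l$. Then $\dim F\ge2$, and $F\cap\Pi$ is a coordinate axis. Write
\[
\zeta:=\zeta_S,\qquad y:=\xi_w,\qquad y':=\xi_{w'},\qquad u:=ye_k+y'e_l .
\]

\emph{Step 1: Choice of the old frequencies.} The zeros of $Q$ in $\Pi$ form two lines. We claim that the witness for $S$ can be chosen such that
\begin{equation}\label{eq:nondeg}
Q(\zeta,u_0)\ne0\qquad\text{for all }u_0\in\Pi\setminus\{0\}\text{ with }Q(u_0)=0 .
\end{equation}
The witnesses form a relatively open subset of $\{q_S=0\}$. A polynomial that vanishes on a nonempty relatively open subset of a complex hypersurface shares a factor with its equation. So if the claim fails, then for one such $u_0$ the linear form $\xi\mapsto Q(\zeta_S,u_0)$ is zero or divides $q_S$.

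Since $u_0$ lies on no coordinate axis, $F+\Pi=F\oplus\C u_0$. The form $Q$ is nondegenerate on this space, whose dimension is at least three. The orthogonal complement of $u_0$ in it is therefore a hyperplane, and it equals $(F\cap u_0^\perp)\oplus\C u_0$. In particular, the linear form above is not zero. If it divided $q_S$, then $Q$ would vanish on $F\cap u_0^\perp$ and hence on the whole hyperplane. This is impossible, as a totally isotropic subspace has at most half the dimension. This proves the claim, and we fix such a witness.

\emph{Step 2: Choice of the new frequencies.} As a polynomial in $(y,y')$, we now have $q_{S'}=Q(u)+2Q(\zeta,u)$. It is irreducible. Otherwise it would vanish on a line $\C u_0$ through the origin, which forces $Q(u_0)=Q(\zeta,u_0)=0$ and contradicts \eqref{eq:nondeg}.

No $q_T$ with $\emptyset\neq T\subsetneq S'$ and $T\ne S$ is a multiple of $q_{S'}$. Indeed, if $T$ does not contain both $w$ and $w'$, then $q_T$ is a nonzero polynomial that lacks $y$ or $y'$. If $T=T_0\cup\{w,w'\}$ with $T_0\subsetneq S$, then $q_T$ has the same quadratic part as $q_{S'}$. It differs from $q_{S'}$ in the constant term $q_{T_0}$ if $T_0\ne\emptyset$, and in the linear term if $T_0=\emptyset$. Consequently, there is a point $(y,y')$ on the conic $\{q_{S'}=0\}$ at which all these $q_T$ are nonzero, and at which also
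\begin{equation}\label{eq:linear}
(\zeta_l+y')\,y\,y'\,\big(2Q(\zeta,e_k)-2a_{kl}\zeta_l+a_{kk}y\big)\ne0 .
\end{equation}
Here we used that none of the four linear factors vanishes identically on an irreducible conic. Denote the resulting point of $\C^{S'}$ by $\xi^*$.

\emph{Step 3: The numerator.} In \eqref{eq:orderings} for $S'$, separate the orderings that begin with the elements of $S$. This gives
\[
\nu_{S'}=r_S\,G+G',\qquad
G:=(\zeta_l+y')\Big(\frac{\zeta_l}{q_{S\cup\{w\}}}+\frac{\zeta_l+y'}{q_{S\cup\{w'\}}}\Big),
\]
where the denominators of $G'$ involve neither $q_S$ nor $q_{S'}$. Thus $q_S\nu_{S'}=\nu_SG+q_SG'$ extends continuously to $\xi^*$, with value $\nu_SG$. At $\xi^*$, the equations $q_S=q_{S'}=0$ give
\[
q_{S\cup\{w\}}=y\big(2Q(\zeta,e_k)+a_{kk}y\big),\qquad q_{S\cup\{w\}}+q_{S\cup\{w'\}}=-2a_{kl}yy' .
\]
So $G$ equals the left side of \eqref{eq:linear} divided by $q_{S\cup\{w\}}\,q_{S\cup\{w'\}}$, and $\nu_SG\ne0$ at $\xi^*$.

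Finally, move $(\xi_v)_{v\in S}$ slightly so that $q_S\ne0$. Then adjust $y'$ slightly to restore $q_{S'}=0$, which is possible because $q_{S'}$ is quadratic in $y'$ with leading coefficient $a_{ll}$. By continuity, the new point is a witness for $S'$.
\end{proof}

We use the pole to rule out hidden polynomial constraints on $\rho_\beta$. Let $K:=\binom{d+2}{2}$. For a finite set $\Lambda\subset\R^d$, write
\[
J_pu:=(\partial^\alpha u(p))_{|\alpha|\le2}\in\R^K,\qquad Ju:=(J_pu)_{p\in\Lambda}.
\]
Let $\ell_\beta(p)\in\R^K$ be the coefficient vector of $L_\beta^*$ at $p$, so that $L_\beta^*u(p)=\langle\ell_\beta(p),J_pu\rangle$. Its entry at $\alpha=2e_1$ is $a_{11}(p)>0$. The relation $\langle\ell_\beta(p),J_p\rho_\beta\rangle=0$ always holds. The following proposition says that relations with other normal directions are exceptional.

\begin{proposition}\label{prop:key}
Let $\Phi$ be a real polynomial in $z=(z_p)_{p\in\Lambda}\in(\R^K)^\Lambda$. Then the set of $\beta\in\X$ with
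\[
\Phi(J\rho_\beta)=0\qquad\text{and}\qquad\nabla_{z_p}\Phi(J\rho_\beta)\notin\R\,\ell_\beta(p)\ \text{ for some }p\in\Lambda
\]
is thin.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:smooth}, $f(\beta):=\Phi(J\rho_\beta)$ is smooth on $\Y$. Fix $\beta$ and $p$ as in the statement, and let $n:=2d-2$. We first show that $D^nf(\beta)$ does not vanish on $\X^n$.

Suppose it does. By continuity and \eqref{eq:rich}, it also vanishes on the waves \eqref{eq:waves} of our spanning tree, for all $\xi$ and $\lambda$. With $\mu_{p'}:=\nabla_{z_{p'}}\Phi(J\rho_\beta)$, the chain rule gives
\begin{equation}\label{eq:chain}
0=\sum_{p'\in\Lambda}\langle\mu_{p'},J_{p'}\rho_\Omega\rangle+\sum D^k\Phi(J\rho_\beta)[J\rho_{S_1},\dots,J\rho_{S_k}],
\end{equation}
where the second sum runs over the partitions of $\Omega$ into $k\ge2$ blocks.

The quadratic form $q_\Omega$ is positive semidefinite of rank $d\ge2$, so it is irreducible in $\R[\xi]$. It contains $\xi_w^2$ for every $w$. Therefore it divides no $Q_{p'}(\zeta_T)$ with $\emptyset\neq T\subsetneq\Omega$. Call a rational function \emph{regular} if it is a complex polynomial divided by a real polynomial that $q_\Omega$ does not divide. Call a function of $(\xi,\lambda)$ regular if, for each $\xi\in(0,\infty)^\Omega$, it has an asymptotic expansion in decreasing integer powers of $\lambda$, with coefficients given by regular rational functions of $\xi$. Sums and products of regular functions are regular.

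Choose $\chi$ such that its support contains none of the nonzero differences $p'_j-p_j$, $p'\in\Lambda$. For any $p'\in\Lambda$ and $S\subseteq\Omega$, either all amplitudes $A_{S,k}$ vanish near $p'$, or $E_S(p')=1$. By Lemma \ref{lem:wkb}, $J_{p'}\rho_S$ is thus regular for $S\ne\Omega$. Since every node is a source, the expansion of $J_{p'}\rho_\Omega$ is zero for $p'\ne p$. Hence \eqref{eq:chain} shows that $\langle\mu_p,J_p\rho_\Omega\rangle$ is regular. By \eqref{eq:response}, so is
\[
\langle\ell_\beta(p),J_p\rho_\Omega\rangle=\sum_{w\in\Omega}\dive(h_w\rho_{\Omega\setminus w})(p).
\]

Subtract a multiple of $\ell_\beta(p)$ from $\mu_p$ to obtain a vector $\mu$ with $\mu_{2e_1}=0$. By assumption, $\mu\ne0$. Let $m$ be the largest $|\alpha|$ with $\mu_\alpha\ne0$, and put $\sigma(\zeta):=\sum_{|\alpha|=m}\mu_\alpha\zeta^\alpha$. The function $\langle\mu,J_p\rho_\Omega\rangle$ is regular, and by Lemma \ref{lem:wkb} its coefficient of $\lambda^m$ is
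\[
\ii^m(-\ii)^n\rho_\beta(p)\,\sigma(\zeta_\Omega)\,r_\Omega .
\]
So the real rational function $\sigma(\zeta_\Omega)r_\Omega$ is regular. By Lemma \ref{lem:pole} and irreducibility, $q_\Omega$ divides $\sigma(\zeta_\Omega)$. Since $\xi\mapsto\zeta_\Omega$ is onto, $Q_p$ divides $\sigma$. But $\sigma$ is nonzero, has degree at most two, and has no $\zeta_1^2$ term. This is a contradiction.

To conclude, fix a countable dense subset of $\X$. Let $k\ge1$ be minimal such that $D^kf(\beta)$ does not vanish on $\X^k$. Then $D^kf(\beta)[h_1,\dots,h_k]\ne0$ for some $h_1,\dots,h_k$ from the countable set. The smooth function $g:=D^{k-1}f(\cdot)[h_1,\dots,h_{k-1}]$ satisfies $g(\beta)=0$ and $Dg(\beta)\ne0$ on $\X$. Only countably many functions $g$ arise in this way.
\end{proof}

\subsection{Global identifiability}
Fix an integer $N>dK$. A \emph{grid} is a product $\Lambda=\Lambda_1\times\dots\times\Lambda_d$ of $N$-element subsets of $\R$. Let $V$ be the space of functions on $\Lambda$ spanned by those that omit a coordinate. For $z\in(\R^K)^\Lambda$, consider the linear map
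\[
M(z)\colon V^K\to\R^\Lambda,\qquad c\mapsto\big(\langle c(p),z_p\rangle\big)_{p\in\Lambda}.
\]
We view it as a matrix by fixing a basis of $V$. Since
\begin{equation}\label{eq:count}
\dim V^K\le KdN^{d-1}<N^d,
\end{equation}
it has more rows than columns. The Fokker--Planck operator of a candidate has the form $\sum_{|\alpha|\le2}c_\alpha\partial^\alpha$ with continuous coefficients $c_\alpha\in\N(U)$. If it annihilates $\rho$, then the restriction of $c$ to any grid in $U$ lies in the kernel of $M(J\rho)$. This leads to the main result.

\begin{theorem}\label{thm:global}
For generic $\beta\in\X$, the following holds with $b=b^0+\beta$. Let $U$ be any open box, and let $(\tilde a,\tilde b)$ be any candidate that solves \eqref{eq:FP} on $U$ with the density $\rho_\beta$. Then
\begin{equation}\label{eq:gauge}
\tilde a=\phi\,a,\qquad\tilde b=\phi\,b+2a\nabla\phi
\end{equation}
for a function $\phi\in C^2(U)$ with $L_\beta\phi=0$. If $U=\R^d$ and $\tilde a\succeq0$, then $\phi$ is a nonnegative constant.
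\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:key} to all minors of $M(z)$, for all grids with rational coordinates. These are countably many polynomials, so the union of the exceptional sets is thin. Take $\beta$ outside this union, and let $c$ be the coefficient vector of a candidate as in the statement.

Suppose $c(x)\notin\R\ell_\beta(x)$ for some $x\in U$. By continuity, this holds at all points of some rational grid $\Lambda\subset U$. Put $z:=J\rho_\beta$. Choose a nonsingular square submatrix of $M(z)$ of maximal size, with rows $\Lambda_0$, columns $\mathcal I$ and determinant $\Delta$. By \eqref{eq:count}, there is a point $p\in\Lambda\setminus\Lambda_0$.

For each column $k\notin\mathcal I$, let $c^k\in V^K$ be the vector that is annihilated by the rows in $\Lambda_0$, has entry $1$ in position $k$, and has entry $0$ in the other positions outside $\mathcal I$. These vectors form a basis of the common kernel of the rows in $\Lambda_0$, which contains $c|_\Lambda$. Hence $c^k(p)\notin\R\ell_\beta(p)$ for some $k$.

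Let $\Phi$ be the minor with rows $\Lambda_0\cup\{p\}$ and columns $\mathcal I\cup\{k\}$. By maximality, $\Phi(z)=0$. If only $z_p$ varies, a column operation shows that $\Phi=\pm\Delta\,\langle c^k(p),z_p\rangle$. Therefore $\nabla_{z_p}\Phi(z)=\pm\Delta\,c^k(p)\notin\R\ell_\beta(p)$, contrary to the choice of $\beta$.

We have shown that the Fokker--Planck operator of the candidate is $\phi L_\beta^*$, where $\phi:=\tilde a_{11}/a_{11}\in C^2(U)$. Taking adjoints, its generator is
\[
u\mapsto L_\beta(\phi u)=\phi L_\beta u+2\langle a\nabla\phi,\nabla u\rangle+u\,L_\beta\phi .
\]
A generator has no term of order zero, so $L_\beta\phi=0$. Comparing the other terms gives \eqref{eq:gauge}.

Finally, let $U=\R^d$ and $\tilde a\succeq0$, so that $\phi\ge0$. By \eqref{eq:lyap}, $L_\beta\gamma<0$ outside a closed ball $B$. For $\delta>0$, the function $\phi+\delta\gamma$ attains its minimum, and it can only do so in $B$. Letting $\delta\to0$ gives $\phi\ge\min_B\phi$ on $\R^d$. By the strong maximum principle, $\phi$ is constant.
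\end{proof}

If the true pair $(a,b)$ is a candidate, the theorem identifies it up to the unit of time. If it is not, the theorem says that no sparse model imitates it. For known diffusivity, apply the theorem to $(0,v)$, where $v$ is a difference of two drifts. Then $\phi=0$, so
\[
\dive(v\rho_\beta)=0\text{ on }U\quad\text{and}\quad v_1,\dots,v_d\in\N(U)\qquad\text{imply}\qquad v=0\text{ on }U.
\]
This is the identifiability criterion of \cite{SD26b}. It holds here on every box and for all admissible graphs at once, without convexity or integrability conditions.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $b^0(x)=-x$, and let $\X$ be the closed subspace of $\G$-structured fields in $\Y$. Each $\partial^\alpha\beta_i$ is a continuous stationary Gaussian field, so its supremum over a unit cube has all moments. By the Borel--Cantelli lemma, $\beta\in\X$ almost surely.

The Cameron--Martin space of $\beta_i$ contains all translates of the Gaussian kernel. Their span is dense in the Schwartz space of $\R^{\mathrm{pa}(i)}$, because the Fourier transform of the kernel has no zeros. That space is in turn dense in the $i$-th component of $\X$, as a cutoff shows. So the law of $\beta$ has full support, and Theorem \ref{thm:global} applies almost surely. Also, $\partial_jb_i\not\equiv0$ almost surely for each edge $j\to i$, so the graph of $b$ is $\G$.
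\end{proof}

\subsection{Recovery from one grid}
The proof above uses countably many grids. Once the coefficient $a_{11}$ is fixed, a single grid determines all coefficients of $L_\beta^*$ at its points. Let $M^\circ(z)$ be $M(z)$ without the columns that belong to $\alpha=2e_1$.

\begin{theorem}\label{thm:grid}
Fix any grid $\Lambda$. For generic $\beta\in\X$, the matrix $M^\circ(J\rho_\beta)$ has full column rank.
\end{theorem}

\begin{proof}
Choose $z$ at which every minor of $M^\circ$ that is not the zero polynomial is nonzero. We claim that $M^\circ(z)$ has full column rank. Otherwise, take $c$ in its kernel and $p$ with $c(p)\ne0$. Deleting row $p$ must lower the rank. For if the other rows had the same span, then replacing $z_p$ by $c(p)$ would produce a row outside this span and raise the rank, which is already maximal.

Permutations of the sets $\Lambda_j$ preserve $V$ and act transitively on $\Lambda$. By the choice of $z$, deleting any one row therefore lowers the rank. So the rows are independent, contradicting \eqref{eq:count}.

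Thus some maximal minor $\Psi$ of $M^\circ$ is a nonzero polynomial. Suppose $\Psi(J\rho_\beta)=0$. Then one of the finitely many nonzero partial derivatives $\Phi$ of $\Psi$, possibly of order zero, satisfies $\Phi(J\rho_\beta)=0$ and $\nabla_{z_p}\Phi(J\rho_\beta)\ne0$ for some $p$. This gradient has entry zero at $\alpha=2e_1$, so it is not a multiple of $\ell_\beta(p)$. By Proposition \ref{prop:key}, such $\beta$ form a thin set.
\end{proof}

This turns identifiability into an estimation procedure that uses no information on the graph.

\begin{corollary}\label{cor:est}
Assume that $a$ is constant, with the unit of time chosen such that $a_{11}=1$. Assume that for all $\beta\in\X$, the drift $b^0+\beta$ is $\G$-structured and has entries in $\N(\R^d)$. Fix a grid $\Lambda$ and $\delta\in(0,\frac14)$. There are estimators $\hat a,\hat b,\hat\G$, depending only on $\Lambda$, $\delta$ and $n$ independent samples from $\rho_\beta$, such that for generic $\beta$,
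\[
|\hat a-a|+\max_{p\in\Lambda}|\hat b(p)-b(p)|=O_P(n^{-1/2+\delta}),\qquad P(\hat\G=\G)\to1 .
\]
\end{corollary}

\begin{proof}
Let $z=J\rho_\beta$. By Theorem \ref{thm:grid}, the coefficients of $L_\beta^*$ with $\alpha\ne2e_1$ are the unique solution of
\begin{equation}\label{eq:system}
M^\circ(z)\,c=-(z_{p,2e_1})_{p\in\Lambda}.
\end{equation}
They include the $a_{ij}$ up to a factor of two, and the values $-b_i(p)$. The least squares solution of \eqref{eq:system} is a smooth function of $z$ wherever $M^\circ(z)$ has full column rank. A kernel density estimator with a smooth, compactly supported kernel of order $s$ and bandwidth $n^{-1/(2s+d+4)}$ estimates $z$ with bias and standard deviation $O(n^{-s/(2s+d+4)})$. Choosing $s$ large and plugging in gives the rate.

Let $\hat\G$ contain $j\to i$ if $|\hat b_i(p)-\hat b_i(p')|>n^{-1/4}$ for some $p,p'\in\Lambda$ that differ only in coordinate $j$. For a non-edge, $b_i(p)=b_i(p')$. For an edge, $b_i(p)-b_i(p')$ is a nonconstant affine function of $\beta$ by \eqref{eq:rich}, so it is generically nonzero. Consistency follows.
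\end{proof}

For analytic models, the rank condition is a finite certificate of identifiability everywhere.

\begin{corollary}\label{cor:analytic}
Let $a$ and $b=b^0+\beta$ be real-analytic, and let $M^\circ(J\rho_\beta)$ have full column rank for one grid. Then on any open box, two candidates that solve \eqref{eq:FP} with $\rho_\beta$ and have the same entry $\tilde a_{11}$ are equal. If $a$, $b^0$ and all fields in $\X$ are real-analytic, this holds for an open and dense set of $\beta\in\X$.
\end{corollary}

\begin{proof}
As a solution of an elliptic equation with analytic coefficients, $\rho_\beta$ is analytic \cite[Theorem 8.6.1]{Hor90}. A maximal minor is thus an analytic function of the $dN$ coordinates of the grid. If it is nonzero for one grid, it is nonzero for a dense set of grids. The difference of the two Fokker--Planck operators then has coefficients that vanish on a dense subset of the box, and hence everywhere on it. For a fixed grid, the rank condition is open in $\beta$ by Lemma \ref{lem:smooth} and dense by Theorem \ref{thm:grid}.
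\end{proof}

\subsection{Necessity of the assumptions}
Connectedness, the restriction on the candidates, and genericity are all needed, even when the diffusivity is known. The fields below are variants of the rotations discussed in \cite{SD26b}. In each case, $b+v$ solves \eqref{eq:FP} with the same $a$ and $\rho$ as $b$.

\begin{proposition}\label{prop:sharp}
Let $\rho=\rho_\beta$ and $b=b^0+\beta$. In each of the following cases there is a smooth field $v\ne0$ in $L^1(\rho)$ with $\dive(v\rho)=0$ and the stated property.
\begin{enumerate}
\item If $a$ is constant and diagonal and $b$ is structured by a disconnected graph, then all entries of $v$ lie in $\N(\R^d)$.
\item If $d\ge3$, then $v_1,\dots,v_{d-1}$ do not depend on $x_d$. No condition on the model is needed.
\item If $a$ is constant and $b$ is linear, then $v$ is linear.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (3), take $v=(\partial_j\log\rho)\,e_i-(\partial_i\log\rho)\,e_j$ with $i\ne j$. In case (3), $\rho$ is a centered Gaussian density, so $v$ is linear. In case (1), $\rho$ is a product over the connected components. If $i$ and $j$ lie in different components, then $v_i$ omits $x_i$ and $v_j$ omits $x_j$.

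For (2), let $\bar\rho$ be the marginal density of $(x_1,\dots,x_{d-1})$, and take $0\ne\psi\in C_c^\infty(\R^{d-1})$. Put $\bar v:=(\partial_2\psi\,e_1-\partial_1\psi\,e_2)/\bar\rho$. The Schwartz function $f:=\dive(\bar v\rho)$ satisfies $\int f\,\dd x_d=\dive(\bar v\bar\rho)=0$. Hence $g:=\int_{-\infty}^{x_d}f\,\dd x_d$ is a Schwartz function, and $v:=\bar v-(g/\rho)\,e_d$ has the required properties.
\end{proof}

In particular, take $\Sigma=I$ and let $\G$ be any graph with all self-loops in which no node has all nodes as parents. Then generic $\G$-structured drifts are identified among the candidates if and only if $\G$ is connected.

\section{Illustration}\label{sec:illus}
Consider first two variables with additive regulation,
\[
b_1(x)=f_{11}(x_1)+f_{12}(x_2),\qquad b_2(x)=f_{21}(x_1)+f_{22}(x_2).
\]
This form covers one-sided regulation in either direction, as well as toggle switches and activator--inhibitor pairs, whose graph is a $2$-cycle. For linear $f_{ij}$ and any Gaussian equilibrium, all three connected graphs can produce the data. Now let $\X$ consist of the additive fields in $\Y$ that are structured by one of these graphs. By Theorem \ref{thm:global}, a generic density from this family determines the graph, the four functions and any additive diffusivity. The only ambiguities are the unit of time and the constants that can be moved between $f_{i1}$ and $f_{i2}$. Thus cause, effect and mutual regulation are distinguishable from a bivariate equilibrium distribution.

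The second example is the stochastic repressilator \cite{EL00} as studied in \cite{SD26b}, with
\[
b^0_i(x)=-x_i+\frac{9}{1+x_{i-1}^4},\qquad i\in\mathbb Z/3\mathbb Z .
\]
This drift satisfies \eqref{eq:ass}. Perturb its degradation and regulation functions by $\beta_i(x)=g_i(x_i)+\tilde g_i(x_{i-1})$. For generic such $\beta$, the density determines the drift on all of $\R^3$, among all drifts without three-way interactions. In particular, it determines that the graph is a cycle and in which direction the cycle runs. For comparison, \cite{SD26b} identifies the unperturbed drift near the modes of $\rho$, given the graph, the noise and linear degradation. Our genericity statements do not decide the unperturbed system itself. By Corollary \ref{cor:analytic}, one rank computation would suffice to certify it for constant noise; we have not carried this out.

\section{Outlook and related work}\label{sec:outlook}
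Several ingredients have a history. That nonlinearity can reveal causal direction is the central insight of additive noise models \cite{HJM09}, including cyclic ones \cite{MJHS11}. Reading the stationarity condition as a linear system for the coefficients is the basis of the theory of Lyapunov models \cite{DHA23,ABHM25}. It is also used to learn local quantum generators from one stationary state \cite{QR19,BGP20}. Mixed derivatives in oscillatory directions come from the method of higher-order linearization \cite{KLU18,LLLS21}, and complex null frequencies go back to Calder\'on \cite{Cal80}. In those works one varies sources or boundary data and observes the outcome. Here the waves are only a device of the proof, and a single density is observed. The steps specific to our problem are the non-cancellation in Lemma \ref{lem:pole} and its use in Proposition \ref{prop:key}.

Other approaches to unknown graphs draw on additional information, such as interventions \cite{LKS24,Sal26}, several densities \cite{BGY26}, or non-Gaussian driving noise \cite{RH26}. Conditional independence alone says little about the graph of a stationary diffusion \cite{BDH24}. Our results show that the density carries much more information than its independence relations.

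Some questions remain open. The grid in Corollary \ref{cor:est} has exponentially many points in $d$, and we have no bound on the condition number of \eqref{eq:system}, which must deteriorate near linear models. Can bounded in-degree and a quantitative amount of nonlinearity give polynomial sample complexity? It would also be useful to know which classical finite-dimensional families, such as Hill kinetics, avoid the exceptional set for almost all parameters. Finally, we observe all coordinates. With hidden coordinates, the effective drift of the observed ones is a conditional expectation and typically has full interactions, so a different argument is needed.

\end{document}
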